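\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\square}
\newcommand{\D}{\Diamond}
\newcommand{\BP}{{\boxplus}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Fr}{\mathop{\mathsf{Fr}}}
\newcommand{\col}{\mathop{\mathsf{col}}}
\newcommand{\tp}{\mathop{\mathsf{tp}}}
\newcommand{\ch}{\mathop{\mathsf{ch}}}

\title{Undecidable Lemmon--Scott logics and incompleteness of logics with the transitive closure modality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the modal logic $\bK+\D\B p\to\B\B\D p$ is undecidable, and so lacks the finite model property. More generally, we consider the Lemmon--Scott logics $\bK+\D^k\B^l p\to\B^m\D^n p$ with positive exponents. Outside one explicit range of exponents, we show of each of them either that it is undecidable or that it has the finite model property. We also prove that every one of these canonical logics becomes Kripke incomplete when the transitive closure modality is added with Segerberg's axioms: the logic of the resulting frames is $\Pi^1_1$-complete. This solves a problem and refutes a conjecture of Kikot, Shapirovsky and Zolin.
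\end{abstract}

\section*{Introduction}

This paper studies the decidability of the Lemmon--Scott logics and the completeness of their expansions by the transitive closure modality.

The \emph{Lemmon--Scott} (or \emph{Geach}) logics are
$$\bG(k,l,m,n)\ =\ \bK+\D^k\B^l p\to\B^m\D^n p .$$
The axioms T, D, B, 4, 5 and .2 all have this form. These logics are canonical and elementary \cite{LS}, and they are the textbook example of a general completeness theorem.

So far, their decidability has been established only in special cases, such as the axioms $\D^mp\to\D p$ \cite{Gabbay} and $\D^mp\to\D^lp$ with $0<m<l$ \cite{OL}; see \cite{NMD} for proof methods for small exponents. Nearby general results are positive. Modal logic is decidable over every universal Horn class of frames \cite{MOK}. Every extension of $\mathbf{K4}$ by modal reduction principles, which include the axioms above, has the finite model property (FMP) \cite{Zakh}; that paper names the corresponding question over $\bK$ as a major challenge. Undecidable finitely axiomatizable logics have long been known (see \cite{CZ}), but their axioms are designed for the purpose. As far as we know, none of them is given by a single Lemmon--Scott axiom.

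Let $L^\BP$ be the expansion of a logic $L$ by the transitive closure modality with Segerberg's axioms. Kikot, Shapirovsky and Zolin \cite{KSZ20} proved that $L^\BP$ is Kripke complete if $L$ is canonical and its frames admit definable filtration. They asked whether canonicity alone is enough (Problem~1). They also conjectured that $L^\BP$ is complete for $L=\mathbf{K.2}=\bG(1,1,1,1)$ (Question~2), although the frames of this logic do not admit filtration \cite{KSZ14}.

We show that both decidability and completeness fail within the Lemmon--Scott family. Let all four exponents be positive. In Section~\ref{S:scaffolds} we develop a method for forcing a prescribed structure into the models of $\bG=\bG(k,l,m,n)$. In Section~\ref{S:tc} we prove that $\bG^\BP$ is \emph{always} incomplete, and that no recursively enumerable set of axioms repairs it. Section~\ref{S:undec} contains the main result: for a large set of exponents, the logic $\bG$ \emph{itself} is undecidable.\footnote{The preprint \cite{Display} proposes an approach to decidability through display calculi and applies it, in its Corollary~1, to Lemmon--Scott axioms with $l+n\le k+m$. By Theorem~\ref{T:undec}, no decision procedure can cover that whole range.} The smallest example is
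$$\bK+\D\B p\to\B\B\D p,$$
which differs from $\mathbf{K.2}$ by one box. In Section~\ref{S:fmp} we prove the FMP for another large set of exponents. For instance, $\bK+\D^k\B p\to\B^m\D p$ is decidable if and only if $k=m$. The classification is not complete: up to symmetry, the range $k<n\le m$, $l<m<l+n$ remains open.

Several of our tools are known. A grid together with a transitive closure yields high undecidability, as in Harel \cite{Harel} and Hemaspaandra \cite{Hem}. Tilings whose rows expand go back to Robinson \cite{Rob}. Our free completion of a frame is the chase of database theory, applied to modal logic in \cite{OL}. The main new step is to make the axiom hold an infinite grid within a bounded distance of one point. This plays the role that spy points play in hybrid logic \cite{BS}.

\section{Preliminaries}\label{S:prelim}

For basic modal logic we refer to \cite{CZ}. Throughout the paper,
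$$k,l,m,n\ge1,\qquad \bG=\bG(k,l,m,n),\qquad \kappa=k+l+m+n .$$
By contraposition, $\bG(k,l,m,n)=\bG(m,n,k,l)$.

We regard frames as directed graphs. Paths are directed and may repeat points. We write $x\to^jy$, and say that $y$ is $j$ \emph{steps below} $x$, if there is a path of length $j$ from $x$ to $y$. Then $y$ is a \emph{descendant} of $x$; we allow $j=0$.

A \emph{peak} is a pair of paths $x\to^ky$ and $x\to^mz$, its \emph{left} and \emph{right sides}; $x$ is its \emph{top}. A \emph{valley} is a pair of paths $y\to^lw$ and $z\to^nw$, its \emph{left} and \emph{right legs}; $w$ is its \emph{bottom}. In both cases the ordered pair $(y,z)$ forms the \emph{ends}. A \emph{cell} is a peak together with a valley that has the same ends. A frame belongs to the class $\Fr(\bG)$ of $\bG$-frames iff every peak extends to a cell, and $\bG$ is the logic of this class \cite{LS}.

The logic $L^\BP$ is the least normal bimodal logic containing $L$ and
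$$\BP p\to\B p,\qquad \BP p\to\B\BP p,\qquad \BP(p\to\B p)\to(\B p\to\BP p).$$
Its frames form the class $\Fr(L)^\oplus=\{(W,R,R^+)\mid (W,R)\models L\}$; see \cite{KSZ20}.

A \emph{domino system} is a finite set $T$ of tiles with a horizontal and a vertical matching relation. A \emph{tiling} is a map $\tau\colon\omega^2\to T$ such that $\tau(i,t)$ matches $\tau(i+1,t)$ horizontally and $\tau(i,t+1)$ vertically. The existence of a tiling is undecidable \cite{Berger}. The existence of a tiling in which a given tile equals $\tau(i,0)$ for infinitely many $i$ is $\Sigma^1_1$-complete \cite{Harel}. We also use Harrop's theorem: finite axiomatizability and the FMP together imply decidability.

A \emph{two-way path} may traverse edges in either direction. A \emph{pattern} is a sequence $\beta_0,\dots,\beta_r$ of Boolean formulas with a direction for each of the $r$ steps. A two-way path $v_0,\dots,v_r$ in a model \emph{matches} it if the directions agree and $v_i\models\beta_i$ for all~$i$.

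\begin{lemma}[Forbidden patterns]\label{L:patterns}
From a finite set of patterns one can compute a formula $\chi$, with additional variables, such that:
\begin{enumerate}
\item[\rm(1)] if $\chi$ is true at all points of a two-way path, then this path matches none of the patterns;
\item[\rm(2)] if no two-way path of a model matches a pattern, then $\chi$ is true everywhere under some valuation of the additional variables.
\end{enumerate}
\end{lemma}
\begin{proof}
For each pattern take new variables $q_0,\dots,q_r$ and the conjuncts $\beta_0\to q_0$ and $\neg q_r$. Add $q_i\to\B(\beta_{i+1}\to q_{i+1})$ for a forward step, and $\D q_i\land\beta_{i+1}\to q_{i+1}$ for a backward step. Then (1) is clear. For (2), make $q_i$ true at the last points of the paths that match the first $i$ steps.
\end{proof}

\section{Scaffolds}\label{S:scaffolds}

The axiom of $\bG$ demands a valley for every peak, whereas we need valleys for selected peaks only. In this section we show that the other peaks can be ignored.

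\subsection{Forcing cells}

A \emph{junction} with ends $(y,z)$ is a pair of paths $y\to^{l-j}w$ and $z\to^{n-j}w$, for some $j\ge0$, that have no common last edge. Deleting the common final segment of the legs of a valley gives a junction. We say that $y$ is \emph{linked} to $z$ if $(y,z)$ are the ends of a peak or of a junction, or if $l=n$ and $(z,y)$ are the ends of a peak. A cell with ends $(y,z)$ \emph{clashes} with a cell with ends $(y',z')$ if $y\ne y'$, $z\ne z'$, and $y$ is linked to $z'$.

\begin{definition}[Scaffold]
Let $N$ be a frame each of whose points has one \emph{label} from a finite set. The \emph{type} of a cell consists of the label sequences of its four paths. We call $N$, together with a set of \emph{designated} cells, a \emph{scaffold} if:
\begin{enumerate}
\item[(S1)] every peak labelled like the peak of a designated cell is the peak of a designated cell of the same type;
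\item[(S2)] the valley of a designated cell is the only junction with its ends;
\item[(S3)] the designated cells can be coloured with finitely many colours so that cells of the same colour have the same type and do not clash.
\end{enumerate}
A pair of labels $(\alpha,\beta)$ is \emph{total} if every $\alpha$-point of $N$ has a $\beta$-successor.
\end{definition}

We verify (S3) by a standard fact. If the edges of a graph can be oriented with out-degrees at most $r$, then the graph is $(2r+1)$-colourable. Indeed, every finite subgraph has a vertex of degree at most $2r$, and compactness applies. In particular, (S3) holds whenever $N$ has bounded degree.

We verify (S2) by the next lemma. A \emph{free step} adds to a frame either a new successor of a point, or a valley with given ends whose other points are new and whose legs have only the bottom as a common new point. When $l=n$, the \emph{mirror image} of a valley is obtained by exchanging its legs.

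\begin{lemma}[Free steps]\label{L:free}
A free step creates no junction with old ends, except possibly the added valley and, if $l=n$, its mirror image.
\end{lemma}
\begin{proof}
No edge leads from a new point to an old one. So the paths of a new junction with old ends meet in a new point, which they enter by different edges. This point must be the bottom of the added valley, and the two paths must contain its two legs. Their total length is at most $l+n$, so they are these legs.
\end{proof}

Suppose that valleys are only ever added for ends that have no junction at that moment. Then no later valley has the same ends as an earlier one, or the reversed ends if $l=n$. By the lemma, each added valley remains the only junction with its ends.

\begin{lemma}[Forcing lemma]\label{L:force}
For every scaffold $N$ there is a formula $\chi_N$, having the labels among its variables, with the following properties.
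\begin{enumerate}
\item[\rm(1)] $N$ is a subframe of a $\bG$-frame $N^*$ whose new points have no labels and no successors in $N$. The labelling extends to a valuation that makes $\chi_N$ true everywhere in $N^*$.
\item[\rm(2)] In a model on a $\bG$-frame, let $\chi_N$ be true at all points at most $\kappa$ steps below $x$. If $x\models\alpha$ and $(\alpha,\beta)$ is total, then $x\models\D\beta$. Every peak with top $x$ that is labelled like the peak of a designated cell extends to a cell of the same type.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a colouring as in (S3), and take variables $Y_\gamma,Z_\gamma$ for each colour $\gamma$. The formula $\chi_N$ expresses the following conditions, the last two by Lemma~\ref{L:patterns}.
\begin{enumerate}
\item[(a)] At most one label is true, and $\alpha\to\D\beta$ holds for each total pair $(\alpha,\beta)$.
\item[(b)] If a peak is labelled like the peak of a designated cell, then its ends satisfy $Y_\gamma$ and $Z_\gamma$, respectively, for some colour $\gamma$ used for that type of cell.
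\item[(c)] Every valley whose ends satisfy $Y_\gamma$ and $Z_\gamma$, respectively, is labelled like the valleys of colour $\gamma$.
\end{enumerate}
Since every peak of a $\bG$-frame has a valley, (2) follows.

To obtain $N^*$, repeat the following $\omega$ times: for each pair that forms the ends of a peak but not of a valley, add a valley by a free step. The union is a $\bG$-frame. Make $Y_\gamma$ true at the left ends, and $Z_\gamma$ at the right ends, of the cells of colour $\gamma$. Then (a) holds, and (b) holds by (S1).

For (c), take a valley of $N^*$ with ends $y\models Y_\gamma$ and $z\models Z_\gamma$, and shorten it to a junction $J$. By Lemma~\ref{L:free}, $J$ lies in $N$, or is an added valley, or is the mirror image of one. In the last two cases, the peak for which the valley was added has its ends in $N$, and so lies in $N$. Hence in all cases $y$ is linked to $z$ in $N$. By (S3), $(y,z)$ are the ends of a single cell of colour $\gamma$. So no valley was added for $(y,z)$, nor for $(z,y)$ if $l=n$. Thus $J$ lies in $N$, and by (S2) it is the valley of that cell. In particular, nothing was deleted in passing to $J$, and (c) holds.
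\end{proof}

\subsection{Grids}

The \emph{trace} of a two-way path is its sequence of labels and directions.

\begin{definition}[Grid]
A \emph{grid} in a scaffold consists of distinct points $g(i,t)$, for $i,t\in\omega$, non-decreasing surjections $\pi_t\colon\omega\to\omega$, and finite sets of traces $X,X'$ such that:
\begin{itemize}
\item the label of a point determines whether it is some $g(i,t)$, and whether it is some $g(i,0)$;
\item the pairs joined by two-way paths with traces in $X$ are exactly the pairs $(g(i,t),\,g(i+1,t))$;
\item the pairs joined by two-way paths with traces in $X'$ are exactly the pairs $(g(i,t+1),\,g(\pi_t(i),t))$.
\end{itemize}
We call these two-way paths the \emph{grid paths}.
\end{definition}

\begin{lemma}[Tiling a grid]\label{L:grid}
Fix a scaffold $N$ with a grid. From a domino system $T$ one can compute a formula $\chi_T$, having the tiles among its variables, such that:
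\begin{enumerate}
\item[\rm(1)] for every tiling $\tau$, the valuation on $N^*$ extends so that $\chi_T$ is true everywhere and $g(i,0)\models\tau(i,0)$ for all $i$;
\item[\rm(2)] if a map $f$ from the points of the grid paths into a model preserves edges and labels, and $\chi_T$ is true on its range, then there is a tiling $\tau$ in which $\tau(i,0)$ is the unique tile true at $f(g(i,0))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The formula says that every point with a grid label carries exactly one tile and one bit. By Lemma~\ref{L:patterns}, it also imposes two conditions.
\begin{itemize}
\item The endpoints of a path with trace in $X$ either have different bits and horizontally matching tiles, or have the same bit and the same tile. The second option is forbidden for the labels of the points $g(i,0)$.
\item The endpoints of a path with trace in $X'$ have the same bit, and the tile of the last one matches the tile of the first one vertically.
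\end{itemize}
Put $\col(i,0)=i$ and $\col(i,t+1)=\col(\pi_t(i),t)$. Each map $\col(\cdot,t)$ is a non-decreasing surjection. For (1), give $g(i,t)$ the tile $\tau(\col(i,t),t)$ and the bit $\col(i,t)\bmod2$.

For (2), induction on $t$ shows that the bit of $f(g(i,t))$ equals $\col(i,t)$ modulo~$2$, up to one constant. So the tile of $f(g(i,t))$ depends only on the pair $(\col(i,t),t)$. The two conditions say that this function of the pair is a tiling.
\end{proof}

\section{Logics with the transitive closure modality}\label{S:tc}

We build a scaffold from \emph{rows}, which are infinite two-way paths $g(0,t),g(1,t),\dots$ Row $0$ is a directed path. Given row $t$, we perform the following free steps.

For every point $v$ of row $t$, add two separate paths $v\to^kv^+$ and $v\to^{m-1}v^-$; thus $v^-=v$ if $m=1$. Then take the edges $u\to v$ of row $t$ one at a time, and add two designated cells for each.
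\begin{itemize}
\item The first has top $u$, ends $(u^+,v^-)$ and a new bottom $w$. Let $z$ be the successor of $v^-$ on its right leg.
\item The second has top $v$, ends $(v^+,z)$ and a new bottom $w'$.
\end{itemize}
Row $t+1$ is obtained from row $t$ by replacing every edge $u\to v$ with
$$u^+\ \to^l\ w\ \leftarrow^{n-1}\ z\ \to^n\ w'\ \leftarrow^l\ v^+ .$$
This two-way path has length $\Delta=2l+2n-1$, so $g(i,t)^+=g(i\Delta,t+1)$.

The label of $g(i,t)$ records $i\bmod3\Delta$, and whether $t$ is zero, odd, or positive and even. Any other point lies on the path from some $v$ to $v^+$ or $v^-$. Its label records the label of $v$, the sign, and its position on that path.

\begin{lemma}\label{L:first}
This frame $N$ is a scaffold, and the points $g(i,t)$ form a grid. The label pairs of the edges on the paths from $v$ to $v^\pm$ are total.
\end{lemma}
\begin{proof}
The label of $v$ determines the labels on both paths, which gives the last claim.

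(S1) The labels at the two ends of an edge tell whether it is a row edge, an edge of a path to $v^+$ or $v^-$, or an edge $v^-\to z$. Here we use that the index of $z$ in its row is not divisible by $\Delta$. So a peak labelled like that of a first or second cell is the peak of such a cell. The indices modulo $3\Delta$ on the peak tell which way $u\to v$ points in its row. Hence they determine the labels of the valley.

(S2) We show that the ends of a cell have no common descendant when it is added. Deleting the edge $e=(u\to v)$ splits row $t$ into two parts. Assign each point added after row $t$ to the part containing the point or edge for which it was added. Before $e$ is treated, it is the only edge between the parts. No added point has a successor in row $t$. So the descendants of $u^+$ lie in the part of $u$, and those of $v^-$ lie in the part of $v$. This handles the first cell. For the second, the descendants of $z$ lie on the valley just added. This valley can be entered only through $u^+$ or $v^-$, and neither is a descendant of $v^+$.

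(S3) holds because $N$ has bounded degree.

Let $X$ consist of the traces of the row edges, read in the direction of increasing index. Put $\pi_t(i)=\lfloor i/\Delta\rfloor$. Let $X'$ consist of the traces of the two-way paths that run along row $t+1$, with decreasing index, to the nearest point of the form $v^+$, and then back to $v$.
\end{proof}

\begin{theorem}[High undecidability]\label{T:high}
For all $k,l,m,n\ge1$, the logic of the class $\Fr(\bG)^\oplus$ is $\Pi^1_1$-complete.
\end{theorem}
\begin{proof}
By the L\"owenheim--Skolem theorem for $L_{\omega_1\omega}$, a satisfiable formula is satisfiable on a countable frame of the class. So satisfiability is in $\Sigma^1_1$.

Take a domino system $T$ and a tile $\tau_0$. Let $o$ be the label of $g(0,0)$, and let $r$ be the disjunction of the labels of row $0$. Let $\psi$ be the conjunction of $\chi_N$, $\chi_T$,
$$\D r\to r,\qquad r\to\neg\BP\neg(r\land\tau_0),$$
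and the formulas $\alpha\to\B(r\to\alpha')$, where $\alpha'$ is the label that follows $\alpha$ in row $0$. We claim that $o\land\psi\land\BP\psi$ is satisfiable in $\Fr(\bG)^\oplus$ iff some tiling has $\tau(i,0)=\tau_0$ infinitely often.

Given such a tiling, the formula is true at $g(0,0)$ in $N^*$, by Lemmas~\ref{L:force}(1) and~\ref{L:grid}(1). Note that all predecessors of points of row $0$ lie in row $0$.

Conversely, let the formula be true at $x$. Concatenating the paths that witness $\neg\BP\neg(r\land\tau_0)$, we get an infinite path from $x$ on which $r\land\tau_0$ holds infinitely often. By $\D r\to r$, all its points satisfy $r$. Hence it is labelled like row $0$, and we let $f$ map row $0$ onto it. By Lemma~\ref{L:force}(2), $f$ extends over each free step of the construction, preserving edges and labels. Now apply Lemma~\ref{L:grid}(2).
\end{proof}

\begin{corollary}[Incompleteness]\label{C:incomplete}
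For all $k,l,m,n\ge1$, the logic $\bG$ is canonical, but $\bG^\BP$ is Kripke incomplete. So is every recursively enumerable logic with the same frames as $\bG^\BP$. In particular, $\mathbf{K.2}^\BP$ is Kripke incomplete.
\end{corollary}

\section{Undecidable Lemmon--Scott logics}\label{S:undec}

In this section and in the Appendix we assume that
$$k+l<m+n,\qquad\text{and}\qquad n\le k\ \text{ or }\ m\ge l+n. \eqno{(*)}$$
It follows that $m>l$.

Without $\BP$, a formula controls only the points within a bounded distance, so the whole grid must fit there. Let us first see why this is possible for the axiom $\D\B p\to\B\B\D p$. If $r\to r'\to b_0$, then $r'$ and $b_0$ have a common successor $b_1$. Repeating this, we get an infinite path $b_0\to b_1\to\cdots$ that lies two steps below $r$. Next, if $b_i\to c_{2i}\to c_{2i+1}$, then $b_{i+1}$ and $c_{2i+1}$ have a common successor $c_{2i+2}$. So we can grow a path $c$ at most four steps below $r$, and \emph{every second point of $c$ is ours to choose}. We use this freedom to tie $c$, in the same manner, to a previously built path. The paths obtained in this way are the rows of the grid.

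\subsection{Ladders and hubs}

Put $\delta=m+n-k-l>0$ and $\rho=l+\delta$. For a number $s\ge1$, put
$$A=sl,\qquad B=m+(s-1)\rho,\qquad P=B+n-A=k+s\delta .$$
We choose $s$ as follows.
\begin{itemize}
\item \emph{Case 1:} $k\le n$ and $m\ge l+n$. Take $s=1$.
\item \emph{Case 2:} otherwise. Then $n\le k$. Take $s$ so large that $A>m$ and $B\ge A+k$. This is possible because $B-A=m-l+(s-1)\delta$.
\end{itemize}
In both cases $B\ge A+\max(k,n)$, $P\ge2n$ and $P>k$.

\begin{definition}[Ladder]
Let $b=(b_0,b_1,\dots)$ and $c=(c_0,c_1,\dots)$ be infinite paths with $b_0=c_0$. A \emph{ladder from $b$ to $c$} has, for each $i\ge0$, a path of length $A$ from $b_{ik}$ to $c_{A+iP}$, called \emph{rung} $i$. Rung $0$ is $c_0,\dots,c_A$. Rung $i$ followed by the next $B-A$ edges of $c$ is \emph{arm} $i$, with points $e^i_0,\dots,e^i_B$. For $i\ge0$ and $0\le j<s$, the ladder has a cell $C(i,j)$ with
$$\text{top }\ e^i_{j\rho},\qquad\text{ends }\ (e^{i+1}_{jl},\ e^i_{m+j\rho}),\qquad\text{bottom }\ e^{i+1}_{(j+1)l}.$$
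Its right side runs along arm $i$. Its left side runs along $b$ if $j=0$. If $j>0$, the left side runs for $k-n$ steps along arm $i$ and then along the right leg of $C(i,j-1)$. Its left leg runs along rung $i+1$. For $j=s-1$, its right leg is the segment $c_{B+iP},\dots,c_{B+iP+n}$ of $c$. The inner points of the other right legs, and of the rungs $i\ge1$, are distinct new points, called \emph{private}.
\end{definition}

The lengths agree, since $j\rho+k-n=m+(j-1)\rho$ and $B+iP+n=A+(i+1)P$. Once $b$ and arm $i$ are present, the valleys of $C(i,0),\dots,C(i,s-1)$ can be added by free steps. These steps produce rung $i+1$ and the $n$ points of $c$ that follow $c_{B+iP}$. The remaining points of $c$ must come from elsewhere.

\begin{definition}[Hub frame]
The finite frame $H$ consists of a path $0\to1\to\dots\to B$ and, for each $j<s$, a path $\ell_j$ of length $n$ from $m+j\rho$ to $k+(j+1)l$, with new inner points. The point $0$ is its \emph{root}, and the other points are \emph{hubs}.

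For $j<s$, the frame $H$ has a cell with top $j\rho$, ends $(k+jl,\ m+j\rho)$ and right leg $\ell_j$. Its other three paths run along $0\to\dots\to B$, except that for $j>0$ the left side ends with $\ell_{j-1}$.

The \emph{track} of $H$ is the infinite path that runs from $0$ to $B$ and then repeats the following forever: follow $\ell_{s-1}$ to $k+A$, and run on to $B$.
\end{definition}

\subsection{The scaffold}

Fix a sufficiently large number $u\equiv n-1\pmod P$; see Lemma~\ref{L:U}. The frame $N$ consists of the following parts.
\begin{itemize}
\item The \emph{spine} $a=(a_0,a_1,\dots)$ and the \emph{rows} $c^t=(c^t_0,c^t_1,\dots)$, for $t\in\omega$. These are infinite paths, disjoint except that $c^t_0=a_t$. We call them \emph{lines}.
\item For each line $d$, a copy $H_d$ of $H$ with root $d_u$, and a \emph{lifting ladder} from the track of $H_d$ to $(d_u,d_{u+1},\dots)$.
\item For each $t$, a \emph{row ladder} from $c^t$ to $(a_t,c^{t+1}_0,c^{t+1}_1,\dots)$.
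\end{itemize}
The designated cells are those of the ladders and of the copies of $H$.

For example, for $\D\B p\to\B\B\D p$ we have $A=1$ and $B=P=2$. The frame $H$ is $0\to1\to2$ with a loop at $2$. The rungs of the row ladders are the edges $c^t_i\to c^{t+1}_{2i}$, and the lifting ladders join hubs to the points $d_{u+3},d_{u+5},\dots$, whose indices are odd.

In general, the points of a line produced by a row ladder have indices congruent to $B,\dots,B+n-1$ modulo $P$. Those produced by the lifting ladder have indices congruent to $B+n,\dots,B+2n-1$. Since $P\ge2n$, these sets are disjoint.

Therefore $N$ can be built from $a_0$ in \emph{stages}, one for each line, in the order $a,c^0,c^1,\dots$ At the stage of $d$, we extend $d$ from left to right. If its last point ends an arm of a ladder into $d$, we add the $s$ cells on this arm. Otherwise we add the next point as a new successor. We attach $H_d$ as soon as $d_u$ is present. All steps other than attaching $H_d$ are free.

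The label of a point records whether it was added at the stage of the spine, of row $0$, of an odd row, or of a positive even row. In addition, it records:
\begin{itemize}
\item for a point $d_q$ of a line, the index $q$ if $q\le u+B$; otherwise the fact that $q>u+B$, and $q\bmod2kP$ (we count $c^t_0$ as the point $a_t$ of the spine);
\item for a hub, its name in $H$;
\item for a private point, the kind of its ladder (lifting or row), and either its position on the rung, or the number $j$ and its position on the right leg of $C(i,j)$.
\end{itemize}
The label pairs of the edges of the lines and of the copies of $H$ are total.

\begin{lemma}\label{L:second}
$N$ is a scaffold, and the points $g(i,t)=c^t_{(i+1)k}$ form a grid whose grid paths contain no hubs.
\end{lemma}
\begin{proof}
Conditions (S1)--(S3) are verified in the Appendix. Let $X$ consist of the traces of the row segments from $g(i,t)$ to $g(i+1,t)$.

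From $g(i,t+1)$, go forward along the row for zero or more steps, to the first point that ends a rung $i'\ge1$ of the row ladder. Then go back along this rung to $c^t_{i'k}$, and put $\pi_t(i)=i'-1$. These two-way paths have bounded length; let $X'$ be the set of their traces. Rung $i'$ ends at the index $A+i'P-1$, and $P>k$. So $\pi_t$ is non-decreasing and onto. The labels identify row edges, rungs of row ladders, their ends, and the indices divisible by $k$. Hence no other two-way paths have these traces.
\end{proof}

\subsection{Undecidability}

\begin{theorem}[Main result]\label{T:undec}
Let $k,l,m,n\ge1$ and $k+l<m+n$. If $n\le k$ or $m\ge l+n$, then the logic $\bG(k,l,m,n)$ is undecidable and lacks the FMP. In particular, this holds for $\bK+\D\B p\to\B\B\D p$.
\end{theorem}
\begin{proof}
{\sc Idea:} we repeat the construction of $N$ inside a given model. We cannot reproduce the cycles of $H$. But its cells yield an infinite path, labelled like the track, that stays close to its first point. The lifting ladders then keep everything else close.

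\smallskip
{\sc Formally:} put $E=u+B+n+A+P$ and $D=2E+A+n$. Let $o$ be the label of $a_0$. We show that a domino system $T$ has a tiling iff the formula
$$o\ \land\ \bigwedge_{i\le D+\kappa}\B^i(\chi_N\land\chi_T)$$
is satisfiable on a $\bG$-frame. This gives undecidability, and then the FMP fails by Harrop's theorem.

If a tiling exists, the formula is true at $a_0$ in $N^*$, by Lemmas~\ref{L:force}(1) and~\ref{L:grid}(1). Conversely, let it be true at a point $x$ of a model $M$ on a $\bG$-frame. Then Lemma~\ref{L:force}(2) applies at all points at most $D$ steps below $x$.

\medskip\noindent
{\sf Claim.} {\it Let $r$ be at most $E+u$ steps below $x$ and labelled like the root of some $H_d$. Then there is an infinite path from $r$, labelled like the track of $H_d$, all of whose points are at most $B+n$ steps below $r$.}

\smallskip
Using total pairs, choose a path $r=p_0,\dots,p_B$ labelled like $0,\dots,B$. Apply Lemma~\ref{L:force}(2) to the cells of $H_d$ for $j=0,\dots,s-1$ in turn. The $j$-th peak has top $p_{j\rho}$. It runs along this path, except that for $j>0$ its left side ends with the right leg obtained just before. The $s$ left legs form a path of length $A$ from $p_k$ to a point $p'_{k+A}$, and the last right leg leads from $p_B$ to $p'_{k+A}$. Using total pairs again, we extend to a new path
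$$p_0,\ \dots,\ p_k,\ p'_{k+1},\ \dots,\ p'_{k+A},\ \dots,\ p'_B .$$
It starts at $r$ and is labelled like $0,\dots,B$, so the argument can be repeated with it. The required path follows $p_0,\dots,p_B$, then the right leg to $p'_{k+A}$, then $p'_{k+A},\dots,p'_B$, and so on. This proves the Claim.

\medskip
Let $\widetilde N$ be constructed like $N$, but with each $H_d$ replaced by an infinite path of distinct points that starts at $d_u$ and is labelled like the track. The lifting ladder starts from this path. The cells of the ladders have the same types as in $N$. We define a map $f\colon\widetilde N\to M$ that preserves edges and labels, following the construction and starting with $f(a_0)=x$. For new successors and for cells we use Lemma~\ref{L:force}(2), and for the tracks we use the Claim.

We must check that the images stay in the range where these apply. A point $d_q$ of a line either has $q<u+A+P$, or lies fewer than $P$ steps after the end of a rung $i\ge1$ of the lifting ladder. This rung has length $A$, and the image of its first point is at most $B+n$ steps below $f(d_u)$. In both cases $f(d_q)$ is at most $E$ steps below $f(d_0)$. The rows start on the spine, so the images of all lines and tracks are at most $2E$ steps below $x$. Every private point is at most $A+n$ steps below a line or a track. So every image is at most $D$ steps below $x$. Each estimate for a point uses only paths leading to that point, and these have been mapped by the time the point is.

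Thus $f$ is defined on all of $\widetilde N$, and in particular on the grid paths. By Lemma~\ref{L:grid}(2), a tiling exists.
\end{proof}

\section{Logics with the finite model property}\label{S:fmp}

Put $\mu=\max(k,m)$. In a $\bG$-frame, the last point of any path of length $\mu$ has a successor, because it is an end of a peak that runs along this path.

The first proof below collapses a layered model by bisimulation (cf.\ \cite{Sheh}). We do not claim its case $k+l=m+n$ as new; see \cite{GS} on layered logics.

\begin{theorem}[Layered models]\label{T:layer}
If $k+l=m+n$, or if $l\ge m$ and $n\ge k$, then $\bG$ has the FMP.
\end{theorem}
\begin{proof}
Put $\theta(i)=i+1$ in the first case and $\theta(i)=\kappa(i+1)$ in the second. Let $Q$ be the frame on $\omega$ in which $i\to j$ iff $i<j\le\theta(i)$. The points $r$ steps below $i$ form the interval $[i+r,\theta^r(i)]$. In the first case $Q$ is clearly a $\bG$-frame. In the second, for a peak with top $x$ and ends $(y,z)$ we have
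$$z+n\ \le\ \theta^l(x)+\kappa\ \le\ \theta^l(x+1)\ \le\ \theta^l(y),$$
and likewise $y+l\le\theta^n(z)$. So the intervals $[y+l,\theta^l(y)]$ and $[z+n,\theta^n(z)]$ meet, and $Q$ is again a $\bG$-frame.

Let a formula $\varphi$ of modal depth $d$ be true at $x$ in a model on a $\bG$-frame $F$. The direct product $F\times Q$ is a $\bG$-frame; take its subframe generated by $(x,0)$. Since $Q$ is serial, the projection to $F$ is a p-morphism. Put $h=\theta^{d+\mu}(0)$. Pull back the valuation of the variables of $\varphi$ to the points $(v,i)$ with $i\le h$, and make all variables false otherwise. Then $\varphi$ is true at $(x,0)$.

The points with $i>h$ all have successors, so they are all bisimilar. By downward induction on $i$, there are only finitely many bisimilarity classes. The quotient by bisimilarity is a finite p-morphic image in which $\varphi$ is satisfied.
\end{proof}

\begin{theorem}[Long legs]\label{T:long}
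If $n>\max(k,m)$, then $\bG$ has the FMP.
\end{theorem}
\begin{proof}
{\sc Idea:} a freely built model is a tree with one extra edge for each cell, and a peak can use at most one of the extra edges. We collapse the tree, but keep a separate copy of each sort of right leg.

\smallskip
{\sc Formally:} let $\varphi$, of modal depth $d$, be true at $x$ in a model $M$ on a $\bG$-frame. We build a frame $U$ and an edge-preserving map $f\colon U\to M$ in $\omega$ rounds, starting from a root mapped to $x$. In each round, for every point $v$ and every successor of $f(v)$, add a new successor of $v$ mapped to it. Also, for every peak, add a valley by a free step and map it to a valley of $M$.

Call the last edges of the added right legs \emph{extra}. The other edges form a tree; let $|v|$ be the depth of $v$ in it. Since $\mu<n$, a path of length at most $\mu$ that uses an extra edge must start at an inner point of the corresponding leg.

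\medskip\noindent
{\sf Claim.} {\it The ends of every peak satisfy $|y|\le\kappa|z|$ and $|z|\le\kappa|y|$.}

\smallskip
This is clear if the peak uses no extra edge. Otherwise it uses only the extra edge of one earlier cell, with ends $(y_0,z_0)$, and its top lies $j$ steps before the bottom on the right leg, where $0<j<n$. A side of length $r$ then ends at depth $|z_0|+n-j+r$, or at depth $|y_0|+l+r-j$ with $j\le r$. So each of $|y|,|z|$ exceeds one of $|y_0|,|z_0|$ by a number between $1$ and $\kappa$. The Claim follows by induction on the rounds.

\medskip
Consequently, $|v'|+1\le\kappa(|v|+1)$ for every edge $v\to v'$ of $U$.

Put $h=\kappa^d+\mu$. We define the \emph{sort} $\tp(v)$ by downward induction. If $|v|\ge h$, it is the symbol $\infty$. Otherwise it consists of $|v|$, the set of subformulas of $\varphi$ true at $f(v)$, and the set of sorts of the children of $v$ in the tree. There are finitely many sorts. The set of sorts of the children of $v$ depends only on $\alpha=\tp(v)$; denote it by $\ch(\alpha)$. Here $\ch(\infty)=\{\infty\}$, because $h\ge\mu$. The \emph{signature} of an added valley is the sequence $\sigma=(\sigma_0,\dots,\sigma_n)$ of sorts along its right leg.

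The finite frame $\widehat U$ has two kinds of points: the sorts $\alpha$ that occur in $U$, and the pairs $(\sigma,i)$, where $\sigma$ is a signature and $0<i<n$. We say that these points have sorts $\alpha$ and $\sigma_i$, respectively. The edges are as follows.
\begin{itemize}
\item Every point of sort $\alpha$ sees the members of $\ch(\alpha)$, and all $(\sigma,1)$ with $\sigma_0=\alpha$.
\item $(\sigma,i)$ sees $(\sigma,i+1)$ if $i<n-1$.
\item $(\sigma,n-1)$ sees $\sigma_n$. We call this edge \emph{special}.
\end{itemize}
A path without special edges lifts, with the same sorts, to a path in the tree, starting from any point of the appropriate sort. A path of length at most $\mu$ with a special edge starts at some $(\sigma,i)$, follows these pairs to $\sigma_n$, and has no further special edge. It lifts from the $i$-th point of any right leg with signature $\sigma$. Hence both sides of any peak of $\widehat U$ lift from one point, and give a peak of $U$.

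Take the valley added for this peak, with bottom $w$ and signature $\sigma'$. The sorts along its left leg give a path of length $l$ from the left end to $\tp(w)$. The pairs $(\sigma',i)$ give a path of length $n$ from the right end to $\tp(w)$. So $\widehat U$ is a $\bG$-frame.

The sorts at the two ends of any edge of $\widehat U$ are the sorts at the ends of an edge of $U$. By the choice of $h$, no point at most $d$ steps below the sort of the root has sort $\infty$. Evaluate the variables as recorded in the sorts. Then, at a point $i\le d$ steps below the sort of the root, a subformula of modal depth at most $d-i$ is true iff it is recorded in the sort of that point. This is the usual induction of the filtration lemma: boxes are respected because every edge comes from an edge of $U$, and diamonds are witnessed in $\ch(\alpha)$. Thus $\varphi$ is satisfied in $\widehat U$.
\end{proof}

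We now put the results together. By symmetry, we may assume $k+l\le m+n$; then $l\ge m$ implies $n\ge k$.

\begin{theorem}[Classification]\label{T:class}
Let $k,l,m,n\ge1$ and $k+l\le m+n$.
\begin{enumerate}
\item[\rm(1)] If $k+l=m+n$, or $l\ge m$, or $n>\max(k,m)$, then $\bG$ has the FMP and is decidable.
\item[\rm(2)] If $k+l<m+n$, and $n\le k$ or $m\ge l+n$, then $\bG$ is undecidable and lacks the FMP.
\end{enumerate}
The exponents not covered are exactly those with $k<n\le m$ and $l<m<l+n$.
\end{theorem}

\begin{corollary}
Let $k,l,m,n\ge1$.
\begin{enumerate}
\item[\rm(1)] $\bK+\D^k\B p\to\B^m\D p$ is decidable iff $k=m$.
\item[\rm(2)] $\bK+\D^k\B^lp\to\B^k\D^np$ is decidable iff $l=n$ or $\max(l,n)>k$.
\item[\rm(3)] Let $k+l\ne m+n$. Then $\bG$ is decidable if $\max(k,m)<\max(l,n)$, and undecidable if $\max(k,m)\ge l+n$.
\end{enumerate}
\end{corollary}

\section{Conclusions and further research}

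A single Lemmon--Scott axiom can give an undecidable logic. Moreover, by Corollary~\ref{C:incomplete} and Theorem~\ref{T:class}(1), the logic $L^\BP$ can be incomplete even when $L$ is canonical, elementary, decidable and has the FMP. So these properties cannot replace the filtration hypothesis in the completeness theorem of \cite{KSZ20}.

\medskip\noindent
{\bf Problem 1.} {\it Which logics $\bG(k,l,m,n)$ with $k<n\le m$ and $l<m<l+n$ are decidable?} The smallest case is $\bK+\D\B p\to\B\B\D\D p$.

\medskip
Our constructions need all four exponents to be positive. When some exponent is zero, $\bG^\BP$ can be complete, as it is for $\mathbf T$ and $\mathbf{K4}$ \cite{KSZ20}.

\medskip\noindent
{\bf Problem 2.} {\it For which exponents with $klmn=0$ is $\bG(k,l,m,n)^\BP$ Kripke complete?}

\appendix
\section{Appendix}

We verify that the frame $N$ of Section~\ref{S:undec} is a scaffold. We identify a stage with the set of points added at it. No step of the construction adds an edge into an old point, so every cycle of $N$ consists of hubs. An edge between different stages is either an edge $a_t\to c^t_1$, or the first edge of a rung $i\ge1$ of a row ladder.

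\subsection{On labels}

\begin{lemma}
$N$ satisfies {\rm(S1)}.
\end{lemma}
\begin{proof}
For the cells of the copies of $H$ this is clear, since the labels contain the names of hubs and identify the roots.

Take a peak labelled like the peak of a cell $C(i,j)$ of a ladder. By its label, its right end is the point $e^{i'}_{m+j\rho}$ of a ladder of the same kind. For a point of a line, this holds because arm $0$ lies among the indices that are recorded exactly, and the other arms repeat with period $P$.

Only the bottoms of cells have two predecessors, and their labels tell which predecessor lies on the left leg and which on the right leg. Tracing the right side backwards, we see that it runs along arm $i'$. So the top is $e^{i'}_{j\rho}$.

If $j=0$, the labels force the left side to follow the row or the track from this top. If $j>0$, we trace the left side backwards too. It follows the right leg of some cell $C(i'',j-1)$ of a ladder of the same kind, and then arm $i''$ back to $e^{i''}_{j\rho}$. Different arms of the same kind have different points at each positive position, so this arm is arm $i'$.

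In both cases our peak is the peak of $C(i',j)$. The labels of its valley are determined by $j$, the kind of the ladder and the labels of the ends.
\end{proof}

\subsection{On junctions}

Define $\eta\colon N\to\omega$ as follows. On hubs, $\eta=0$. In a lifting ladder, a private point $e^i_q$ of a rung has $\eta=q$, and the $r$-th private point of a right leg starting at $z$ has $\eta=\min(A,\eta(z)+r)$. At all other points, $\eta=A$. Since $(j+1)l<m+j\rho+n$, the value of $\eta$ grows by at most $1$ along every edge. Hence
$$\text{every path from a hub to $v$ has length at least $\eta(v)$.}\eqno{(**)}$$

\begin{lemma}
$N$ satisfies {\rm(S2)}.
\end{lemma}
\begin{proof}
{\sf(1)} \emph{Attaching a copy of $H$ creates no junction with old ends.} One path of such a junction would pass through the root and end with some $\ell_j$. Its length would be at least $m+n>\max(l,n)$.

\smallskip
{\sf(2)} \emph{The cells of $H$ satisfy} (S2) \emph{in $H$.} Put $\nu(q)=q$ for $0\le q\le B$, and $\nu=m+j\rho+r$ at the $r$-th inner point of $\ell_j$. Every edge raises $\nu$ by $1$, except for the last edge of $\ell_j$, which changes it by $1-(j+1)\delta<1$.

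Take a junction with ends $(k+jl,\ m+j\rho)$ and lengths $l-i$ and $n-i$. By its left path, its last point has
$$\nu\ \le\ k+(j+1)l-i\ <\ m+j\rho+n-i .$$
So its right path uses the last edge of some $\ell_{j'}$. Being of length at most $n$, this path is $\ell_j$. Hence $i=0$ and the last point is $k+(j+1)l$. Then every edge of the left path raises $\nu$ by $1$, so this path is the left leg.

\smallskip
By Lemma~\ref{L:free} and the remark after it, it remains to show that the ends $(y,z)$ of a cell $C(i,j)$ of a ladder from $b$ have no junction just before its valley is added.

\smallskip
{\sf(3)} \emph{Let $j>0$.} Then $y$ has no successors yet, so a junction would give a path from $z$ to $y$. This path must enter the valleys of $C(i,0),\dots,C(i,j-1)$, either through an earlier point of arm $i$ or through $b_{(i+1)k}$. The first option would put $z$ on a cycle. So would the second in a lifting ladder, since $z$ is a descendant of the root of the hub frame. In a row ladder, $b_{(i+1)k}$ belongs to an earlier stage than $z$, because $m\ge2$. So there is no such path.

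\smallskip
{\sf(4)} \emph{Let $j=0$, in the row ladder from $c^t$.} The point $z$ and its descendants belong to the current stage. So far, all edges into this stage start at $a_{t+1}$ or at points $c^t_{i'k}$ with $i'\le i$. None of these is a descendant of $y=c^t_{(i+1)k}$. So $y$ and $z$ have no common descendant.

\smallskip
{\sf(5)} \emph{Let $j=0$, in a lifting ladder.} Here $y$ is a hub and $z=e^i_m$. In Case~1, $z$ has no successors yet. A junction would give a path of length $l-n$ from $y$ to $z$, while $\eta(z)=l$. This contradicts $(**)$.

In Case~2, no right leg of this ladder starts on arm $i$ yet. So every descendant of $z$ either lies on rung $i$ at a position at least $m$, or has $\eta=A$. In both cases $\eta\ge m>l$. By $(**)$, no descendant of $z$ is at most $l$ steps below $y$.
\end{proof}

\subsection{On colours}

\begin{lemma}[Choice of $u$]\label{L:U}
For all sufficiently large $u$ and every point $x$, the hubs at most $\kappa$ steps below $x$ belong to a single copy of $H$. If $x$ is in the stage of the spine, this copy is $H_a$.
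\end{lemma}
\begin{proof}
Give $c^t_q$ the index $q$. Give a private point of a row ladder the index of the end of the rung on which it lies, or into which its leg leads. Along edges between these points, the index never decreases. Within a stage it grows by at most a constant. On passing to the next stage it is multiplied by $P/k>1$, up to an additive constant. These constants do not depend on $u$.

The hubs and the private points of the lifting ladder of a row lead only to indices greater than $u$. So they lead to no root. A path from the stage of the spine enters the rows at index $1$, so for large $u$ it reaches no root of a row within $\kappa$ steps.

Finally, let $x$ have index $q$. If $x$ reaches the root that lies $j$ stages later within $\kappa$ steps, then $j\le\kappa$ and $u=(P/k)^jq+O(1)$, with a constant independent of $u$ and $q$. For large $u$, this holds for at most one $j$.
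\end{proof}

\begin{lemma}
$N$ satisfies {\rm(S3)}.
\end{lemma}
\begin{proof}
Split the designated cells into finitely many classes, according to their type and the number of their stage modulo $\kappa+2$. It suffices to colour each class. Suppose that a cell with ends $(y,z)$ clashes with a cell of the same class with ends $(y',z')$. Fix the two paths that link $y$ to $z'$.

\smallskip
{\sf(1)} \emph{The point $y$ is not a hub.} Suppose it is. Then $y'$ is the hub with the same name in another copy of $H$. By the labels, both copies belong to rows. By Lemma~\ref{L:U}, the two paths avoid the stage of the spine. So each of their edges raises the number of the stage by $0$ or $1$, and the stages of $y$ and $z'$ differ by at most $\kappa$. Hence they are equal, and $y=y'$, a contradiction.

So none of $y,z,y',z'$ is a hub. Note that all in-degrees in $N$ are bounded, and so are the out-degrees of the points other than hubs. In particular, each such point is an end of boundedly many designated cells.

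\smallskip
{\sf(2)} \emph{If the two paths form a peak, then one of them contains no hub.} Suppose both contain hubs. If $l=n$ then $k<m$, by $(*)$. So for either order of the ends, $z'$ is at most $m$ steps below a hub.

In Case~2, the right end of a designated cell whose left end is not a hub has $\eta>m$. This contradicts $(**)$.

In Case~1, both cells belong to row ladders; say, $y$ lies on $c^t$ and $z'$ on $c^{t'+1}$. By Lemma~\ref{L:U}, all hubs of the peak lie in one copy $H_d$. Every path from a hub of $H_a$ to $y$ or $z'$ has more than $k$ edges, since it must reach the spine and then go at least $k$ steps along a row. One side of the peak has only $k$ edges, so $d$ is a row. Then $|t-t'|\le\kappa+1$, so $t=t'$, and $d$ is $c^t$ or an earlier row. The path from the hub to $z'$ must therefore reach $c^t$, cross a rung of the row ladder, and follow $c^{t+1}$ at least to the end of that arm. An arm has $m$ edges, so this takes more than $m$ steps, a contradiction.

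\smallskip
{\sf(3)} \emph{Counting.} Suppose one of the two paths contains no hub. Traverse it forwards and the other path backwards. This leads from one of $y,z'$ to the other, with boundedly many choices at each step. So one of the two cells determines the other up to boundedly many possibilities.

By (2), the only remaining case is a junction both of whose paths contain hubs. Then both paths pass through roots. If the cells belong to the stage of the spine, both pass through $a_u$, by Lemma~\ref{L:U}. Otherwise these roots belong to rows within $\kappa$ stages of $y$. In either case $y$ determines boundedly many roots, one of which is at most $\kappa$ steps below $z'$. Again there are boundedly many possibilities for the second cell.

Thus the graph of clashes within a class can be oriented with bounded out-degree. By the fact recalled in Section~\ref{S:scaffolds}, it has a finite colouring.
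\end{proof}

\end{document}
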